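\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{para}[subsection]{}
\newtheorem{egg}[subsection]{Example}
\newtheorem{rmk}[subsection]{Remark}
\theoremstyle{plain}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{theo}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}

\newcommand{\V}{\mathcal{V}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cl}{\operatorname{cl}}

\begin{document}

\title{\Large\textbf{Separation axioms for free topological algebras\\ on Tychonoff spaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\'Swierczkowski proved in 1964 that, in every variety of algebras, the free topological algebra on a Tychonoff space is Hausdorff. We show that it need not be Tychonoff, or even regular, and that this failure is widespread. For a variety with a cube term, such as a Mal'cev term or a near-unanimity term, we prove that the free topological algebras on Tychonoff spaces are all Tychonoff if and only if \emph{every} topological algebra in the variety is completely regular. The corresponding statement holds for regularity. We also construct a single Tychonoff space whose free topological algebra is non-regular in every variety that has a Taylor term and is not $n$-permutable for any $n$. This applies to semilattices, convex spaces, and all non-trivial varieties of lattices. Lastly, we show that the free topological Mal'cev algebra on the Sorgenfrey line is not regular.
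\end{abstract}

\section{Introduction}

A variety of algebras $\V$, presented by operations and equations, determines a monad on the category of topological spaces. This monad sends a space $X$ to the \emph{free topological algebra} $F_\V(X)$. The underlying algebra of $F_\V(X)$ is the ordinary free algebra on the set $X$, but its topology is specified only indirectly, as the finest one with certain properties, and so even its separation properties are hard to read off. For groups, the construction is due to Markov \cite{Markov}, who showed that the free topological group on a Tychonoff space is Hausdorff. It is then Tychonoff, because all topological groups are completely regular.

The general theory was initiated by Mal'cev \cite{Malcev}. Answering a question of Mal'cev, \'Swierczkowski \cite{Sw} extended Markov's theorem to every non-trivial variety: if $X$ is Tychonoff, then $F_\V(X)$ is Hausdorff and contains $X$ as a subspace. His proof extends pseudometrics from $X$ to the free algebra. It thereby produces a Tychonoff topology that is \emph{coarser} than the free one, and so it leaves the following question unanswered:
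\begin{quote}
\emph{If $X$ is a Tychonoff space, must $F_\V(X)$ be a Tychonoff space?}
\end{quote}
Free topological algebras have since been studied by Taylor \cite{TaylorTop}, Porst \cite{Porst}, and others, and free topological Mal'cev algebras have recently been studied by Sipacheva and Solonkov \cite{SS}. The answer is known to be affirmative when $X$ is compact and the signature is countable, since $F_\V(X)$ is then a Hausdorff $k_\omega$-space. To our knowledge, the general question has remained open.

A separate line of work concerns the separation properties shared by \emph{all} the topological algebras in a variety. Taylor \cite{TaylorTop} showed that $T_0$ implies $T_2$ in congruence permutable varieties. By results of Gumm \cite{Gumm} and Coleman \cite{Coleman2}, $T_0$ implies $T_1$ precisely in the varieties that are $n$-permutable for some $n$, and Kearnes and Sequeira \cite{KS} obtained further sufficient conditions for $T_0$ to imply $T_2$. Coleman \cite{Coleman1} showed that a $T_0$ topological algebra in a permutable variety need not be regular. Such examples do not by themselves answer the question above. For instance, there are many non-regular topological semigroups, yet the free topological semigroup $\coprod_{n \geq 1} X^n$ on a Tychonoff space is always Tychonoff.

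This paper answers the question in the negative and connects these two lines of work. Our first main result (\ref{cubethm}) concerns varieties with a \emph{cube term}, a class that includes all permutable varieties and all varieties with a near-unanimity term. In such a variety, the reason that applies to groups is the only possible one: if the free topological algebras on Tychonoff spaces are Tychonoff, then every topological algebra in the variety is completely regular. Our second main result (\ref{taylorthm}) shows that regularity fails in every variety that has a Taylor term and is not $n$-permutable for any $n$. Our third (\ref{sorgthm}) shows that it can fail even when $X$ is hereditarily Lindel\"of and first countable.

The first two results rest on one mechanism. Suppose that a point $z$ of a topological algebra $A$ cannot be separated from a closed set $G$. This cannot happen for a \emph{point} of a Tychonoff space, but it can happen for a \emph{closed subset} $B$ of a Tychonoff space $Y$ that maps to $A$. We form a Tychonoff space $X$ in which copies of $Y$ shrink to a point, and we map it into an algebra of $A$-valued step functions, each copy being supported on a set of small measure. An idempotent term then reassembles many small copies into one copy of full size, while leaving $B$ near the limit point.

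Several classical ideas enter the proofs. The algebras of step functions are those of Hartman and Mycielski \cite{HM}. The spaces of \S\ref{models} are modelled on the planks and gluing constructions of Tychonoff \cite{Tych}. In \S\ref{taylorsec} we use a theorem of Valeriote and Willard \cite{VW}. In \S\ref{sorgsec} we combine Sorgenfrey's Baire category argument \cite{Sorg} with the device of adding closed sets to the topology of a free algebra (cf.\ \cite{Coleman1}).

The paper is arranged as follows. We fix terminology in \S\ref{background} and treat step functions in \S\ref{stepsec}. In \S\ref{transfersec} we prove the transfer theorem \ref{transfer}, which carries out the mechanism just described, and in \S\ref{models} we construct the spaces $Y$ to which it is applied. The three main results are proved in \S\S\ref{cubesec}--\ref{sorgsec}. They are collected in \S\ref{summary}, where we also say which varieties they do not cover.

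\section{Notation and background}\label{background}

\begin{para}
We do not include any $T_0$ axiom in the terms \emph{regular} and \emph{completely regular}. A space is \emph{Tychonoff} if it is completely regular and $T_0$. We call a space \emph{zero-dimensional} if it is $T_0$ and has a base of clopen sets; such a space is Tychonoff. Ordinals carry the order topology, and we write $[k] = \{1,\dots,k\}$. \qed
\end{para}

\begin{para}\label{free}
Throughout, $\V$ is a variety of algebras with finitary operations, over a signature of any size. A \textbf{topological $\V$-algebra} is an algebra in $\V$ with a topology making all its operations jointly continuous. No separation axiom is assumed.

Given a space $X$, let $F_\V(X)$ be the free algebra in $\V$ on the set $X$, with unit $\eta : X \to F_\V(X)$. We equip it with the join of all those topologies that make $\eta$ and the operations continuous. This join has the same property, so it is the finest such topology. Every continuous map $\varphi$ from $X$ to a topological $\V$-algebra extends to a \emph{continuous} homomorphism $\bar\varphi$ on $F_\V(X)$, since the initial topology induced by $\bar\varphi$ is among those joined. \qed
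\end{para}

\begin{theo}[\'Swierczkowski \cite{Sw}]\label{swthm}
If $X$ is Tychonoff, then $F_\V(X)$ is Hausdorff. \qed
\end{theo}

\noindent Hence, for Tychonoff $X$, one obtains the same object $F_\V(X)$ if one requires topological algebras to be Hausdorff, as many authors do.

\begin{defn}\label{terms}
A term $t$ is \textbf{idempotent} if $\V$ satisfies $t(x,\dots,x) \approx x$. Given a term $t$ and a set $S$ of its argument positions, we write $t[S](x,z)$ for the binary term obtained by placing $x$ in the positions in $S$ and $z$ in all the others. Let $t$ be an idempotent term of arity $k \geq 2$.
\begin{enumerate}
\item $t$ is a \textbf{cube term} \cite{BIMMVW} if for each $i \in [k]$ there is some $S \subseteq [k]$ with $i \notin S$ such that $\V$ satisfies $t[S](x,z) \approx x$.
\item $t$ is a \textbf{Taylor term} \cite{TaylorHom} if for each $i \in [k]$ there are $S,S' \subseteq [k]$ with $i \in S \setminus S'$ such that $\V$ satisfies $t[S](x,z) \approx t[S'](x,z)$. \qed
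\end{enumerate}
\end{defn}

\noindent For example, a \emph{Mal'cev term}, i.e.\ a term $m$ with $m(x,z,z) \approx x \approx m(z,z,x)$, is a cube term. So is any near-unanimity term. Any commutative idempotent binary term is a Taylor term.

\begin{para}\label{nperm}
By a theorem of Hagemann and Mitschke \cite{HaMi}, $\V$ is (congruence) \textbf{$n$-permutable}, where $n \geq 2$, if and only if it has terms $q_1,\dots,q_{n-1}$ satisfying
\[ x \approx q_1(x,z,z), \qquad q_i(x,x,z) \approx q_{i+1}(x,z,z), \qquad q_{n-1}(x,x,z) \approx z. \]
Suppose that an algebra in such a variety carries a partial order for which all operations are monotone. If $a \leq b$, then
\[ b = q_1(b,a,a) \leq q_1(b,b,a) = q_2(b,a,a) \leq \dots \leq q_{n-1}(b,b,a) = a, \]
so the order is discrete. \qed
\end{para}

\noindent The next theorem says that if $\V$ is not $n$-permutable for any $n$, then the idempotent reduct of $\V$ is interpretable in the variety of distributive lattices. We state it in terms of the two-element lattice.

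\begin{theo}[Valeriote and Willard \cite{VW}]\label{vwthm}
Suppose that $\V$ is not $n$-permutable for any $n$. Then one can assign to each idempotent term $t$ a monotone operation $t^\flat$ on $\{0,1\}$ of the same arity, in such a way that variables are sent to projections, substitution is sent to composition, and terms that are equal in $\V$ are sent to the same operation. \qed
\end{theo}

\section{Algebras of step functions}\label{stepsec}

We call a subset of $[0,1)$ \emph{elementary} if it is a finite union of intervals $[r,s)$, and we write $\lambda$ for Lebesgue measure.

\begin{defn}[cf.\ \cite{HM}]
Let $A$ be a topological $\V$-algebra. We write $L(A)$ for the subalgebra of $A^{[0,1)}$ consisting of the functions that take finitely many values, each on an elementary set. We give $L(A)$ the topology generated by the sets
\[ N(E,U,\varepsilon) = \bigl\{ f \in L(A) \;:\; \lambda\{s \in E : f(s) \notin U\} < \varepsilon \bigr\}, \]
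where $E$ is elementary, $U \subseteq A$ is open, and $\varepsilon > 0$. \qed
\end{defn}

\begin{lem}\label{steplem}
Let $A$ be a topological $\V$-algebra, let $z \in A$, and write $\bar z \in L(A)$ for the constant function with value $z$.
\begin{enumerate}
\item $L(A)$ is a topological $\V$-algebra.
\item For each elementary set $E$, let $\theta_E(a)$ be the function equal to $a$ on $E$ and to $z$ elsewhere. Then $\theta_E : A \to L(A)$ is continuous.
\item For each neighbourhood $O$ of $\bar z$, there is some $\delta > 0$ such that $O$ contains every $f \in L(A)$ with $\lambda\{s : f(s) \neq z\} < \delta$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\sigma$ be an $r$-ary operation, and suppose that $f = \sigma(f_1,\dots,f_r)$ lies in $N(E,U,\varepsilon)$. Put $\mu = \lambda\{s \in E : f(s) \notin U\} < \varepsilon$. Partition $\{s \in E : f(s) \in U\}$ into non-empty elementary sets $E_1,\dots,E_l$ on which all the $f_i$ are constant. Choose open sets $U_{ij}$ containing the value of $f_i$ on $E_j$ such that $\sigma(U_{1j} \times \dots \times U_{rj}) \subseteq U$, and choose $\delta > 0$ with $\mu + rl\delta < \varepsilon$. Then $N_i = \bigcap_j N(E_j,U_{ij},\delta)$ is a neighbourhood of $f_i$, and $\sigma(N_1 \times \dots \times N_r) \subseteq N(E,U,\varepsilon)$.

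(2) The preimage of $N(E',U,\varepsilon)$ under $\theta_E$ is $\varnothing$, $U$, or $A$.

(3) It suffices to treat $O = N(E,U,\varepsilon)$. Here we may take $\delta = \varepsilon$ if $z \in U$, and $\delta = \varepsilon - \lambda(E)$ otherwise.
\end{proof}

\section{Transferring separation from free algebras}\label{transfersec}

We now show that separating a point from a closed set in a suitable free algebra forces the separation of two subsets of a given zero-dimensional space.

\begin{defn}\label{XYB}
Let $Y$ be a zero-dimensional space and $B \subseteq Y$ a closed subset. For $m \geq 1$, let $X_m$ be the quotient space obtained from $m$ disjoint copies of $Y$ by identifying their copies of $B$. Write $\iota_j : Y \to X_m$ $(j \in [m])$ for the canonical maps, which therefore agree on $B$. We define
\[ X(Y,B) = \{\infty\} \sqcup \coprod_{m \geq 1} X_m, \]
where each $X_m$ is an open subspace, and the sets $\{\infty\} \cup \bigcup_{m \geq m_0} X_m$ form a neighbourhood base at $\infty$. \qed
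\end{defn}

\begin{lem}\label{Xzerodim}
The space $X(Y,B)$ is zero-dimensional.
\end{lem}

\begin{proof}
Each $X_m$ is clopen, as is each basic neighbourhood of $\infty$, so it suffices to treat $X_m$. Let $U \subseteq Y$ be clopen. Then $\bigcup_j \iota_j(U)$ is clopen in $X_m$, and if $U \cap B = \varnothing$ then each $\iota_j(U)$ is clopen as well. Since $m$ is finite, the sets of the first kind contain a neighbourhood base at each point of $\iota_1(B)$. Since $B$ is closed, those of the second kind contain a neighbourhood base at each remaining point. Points of $X_m$ are closed, because their preimages under each $\iota_j$ are closed.
\end{proof}

\begin{defn}\label{stable}
Let $A$ be an algebra in $\V$, and let $z \in A$. A subset $G \subseteq A$ is \textbf{$z$-stable} if there exist an idempotent term $t$ of some arity $k \geq 2$ and a non-empty family $\calS$ of subsets of $[k]$ with $\bigcap \calS = \varnothing$, such that $t[S](a,z) \in G$ for all $a \in G$ and $S \in \calS$. \qed
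\end{defn}

\noindent By iterating the term $t$, we can produce elements of $G$ from step functions of very small support:

\begin{lem}\label{amplify}
Let $G \subseteq A$ be $z$-stable, with $t$, $k$, $\calS$ as in \ref{stable}, and put $\rho = 1 - 1/|\calS| < 1$. For each $n \geq 1$ there exist an idempotent term $t_n$ of arity $k^n$ and elementary sets $E_{n,1},\dots,E_{n,k^n}$, each of measure at most $\rho^n$, such that for every $a \in G$ the function
\[ t_n\bigl(\theta_{E_{n,1}}(a),\dots,\theta_{E_{n,k^n}}(a)\bigr) \]
takes all its values in $G$.
\end{lem}

\begin{proof}
We index the argument positions by $[k]^n$. Let $t_1 = t$, and let $t_{n+1}$ be obtained by substituting into the $i$th position of $t$ a copy of $t_n$ whose variables are indexed by $\{i\} \times [k]^n$. These terms are idempotent. Hence, for $S_1,\dots,S_{n+1} \in \calS$, we have
\[ t_{n+1}[S_1 \times \dots \times S_{n+1}](a,z) = t[S_1]\bigl(t_n[S_2 \times \dots \times S_{n+1}](a,z),\,z\bigr). \]
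It follows by induction that $t_n[S_1 \times \dots \times S_n](a,z) \in G$ whenever $a \in G$.

Divide $[0,1)$ into half-open intervals of equal length, indexed by the tuples $(S_1,\dots,S_n) \in \calS^n$. For $j \in [k]^n$, let $E_{n,j}$ be the union of those intervals for which $j \in S_1 \times \dots \times S_n$. Each $i \in [k]$ lies in at most $|\calS| - 1$ members of $\calS$, so $\lambda(E_{n,j}) \leq \rho^n$. On the interval indexed by $(S_1,\dots,S_n)$, the function in the statement has the value $t_n[S_1 \times \dots \times S_n](a,z) \in G$.
\end{proof}

\begin{theo}\label{transfer}
Let $A$ be a topological $\V$-algebra, let $z \in A$, and let $G \subseteq A$ be a closed $z$-stable subset with $z \notin G$. Let $Y$ be a zero-dimensional space, let $B \subseteq Y$ be closed, and let $\pi : Y \to A$ be a continuous map with $\pi(B) \subseteq \{z\}$. Put $X = X(Y,B)$.
\begin{enumerate}
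\item If $F_\V(X)$ is regular, then $B$ has an open neighbourhood in $Y$ whose closure is disjoint from $\pi^{-1}(G)$.
\item If $F_\V(X)$ is completely regular, then there is a continuous map $g : Y \to [0,1]$ that equals $0$ on $B$ and $1$ on $\pi^{-1}(G)$.
\end{enumerate}
\end{theo}

\begin{proof}
We use the notation of \ref{amplify}. Define $\varphi : X \to L(A)$ as follows. On $X_{k^n}$ $(n \geq 1)$, let
\[ \varphi \circ \iota_j = \theta_{E_{n,j}} \circ \pi \qquad (j \in [k^n]). \]
These maps all have the constant value $\bar z$ on $B$, so by \ref{steplem}(2) they define a continuous map on $X_{k^n}$. On the remaining summands $X_m$, and at $\infty$, let $\varphi$ have the value $\bar z$. Since $\lambda(E_{n,j}) \leq \rho^n$ and $\rho^n \to 0$, the map $\varphi$ is continuous at $\infty$ by \ref{steplem}(3). By \ref{steplem}(1), it therefore extends to a continuous homomorphism $\bar\varphi : F_\V(X) \to L(A)$. The set
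\[ O = \bar\varphi^{-1}\bigl(N([0,1),\, A \setminus G,\, 1)\bigr) \]
is an open neighbourhood of $\eta(\infty)$.

For each $n \geq 1$, use the maps $\iota_j : Y \to X_{k^n}$ to define a continuous map
\[ \tau_n : Y \to F_\V(X), \qquad \tau_n(y) = t_n\bigl(\eta\iota_1(y),\dots,\eta\iota_{k^n}(y)\bigr). \]
It has the following two properties:
\begin{enumerate}
\item[(a)] $\tau_n(B) \subseteq \eta(X_{k^n})$, because the $\iota_j$ agree on $B$ and $t_n$ is idempotent.
\item[(b)] If $\pi(y) \in G$ then $\tau_n(y) \notin O$, because $\bar\varphi\tau_n(y)$ takes all its values in $G$, by \ref{amplify}.
\end{enumerate}
Every neighbourhood of $\eta(\infty)$ contains $\eta(X_{k^n})$ for all sufficiently large $n$, and so by (a) it contains $\tau_n(B)$ for those $n$.

For (1), choose an open neighbourhood $W$ of $\eta(\infty)$ with $\cl W \subseteq O$, and then choose $n$ with $\tau_n(B) \subseteq W$. The open set $\tau_n^{-1}(W)$ contains $B$. Its closure lies in $\tau_n^{-1}(O)$, which is disjoint from $\pi^{-1}(G)$ by (b).

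For (2), choose a continuous $f : F_\V(X) \to [0,1]$ that vanishes at $\eta(\infty)$ and equals $1$ outside $O$. Choose $n$ such that $f < 1/2$ on $\tau_n(B)$. By (b), the map $g = \max(0,\, 2f\tau_n - 1)$ is as required.
\end{proof}

\section{Zero-dimensional models of inseparability}\label{models}

To apply \ref{transfer}, we must reproduce a failure of regularity, or of complete regularity, inside a zero-dimensional space. This section is purely topological.

\begin{para}\label{nets}
Given a point $a$ of a space $A$, we write $I(a)$ for the set of pairs $i = (U_i,n_i)$ in which $U_i$ is an open neighbourhood of $a$ and $n_i \in \N$. We put $i \leq i'$ when $U_i \supseteq U_{i'}$ and $n_i \leq n_{i'}$. Then $I(a)$ is directed, and for each $i$ there is some $i'$ with $i \not\geq i'$. \qed
\end{para}

\begin{prop}\label{regmodel}
Let $A$ be a space, let $z \in A$, and let $G \subseteq A$ be a subset that meets the closure of every open neighbourhood of $z$. Then there exist a zero-dimensional space $Y$, a closed subset $B \subseteq Y$, and a continuous map $\pi : Y \to A$ with $\pi(B) \subseteq \{z\}$, such that $\pi^{-1}(G)$ meets the closure of every open neighbourhood of $B$.
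\end{prop}

\begin{proof}
Let $I = I(z)$. For each $i \in I$ choose $c_i \in G \cap \cl U_i$, and for each $j \in I(c_i)$ choose $w_{ij} \in U_i \cap U_j$. Put $B = \prod_{i \in I} I(c_i)$ and
\[ Y = (I \times B) \sqcup B \sqcup I. \]
We declare the points of $I \times B$ to be isolated. As basic neighbourhoods of $b \in B$ and of $i \in I$ we take, respectively, the sets
\begin{align*}
M(b,i_0) &= \{b\} \cup \{(i,b) : i \geq i_0\} && (i_0 \in I),\\
M'(i,j) &= \{i\} \cup \{(i,b) : b_i \geq j\} && (j \in I(c_i)).
\end{align*}
Basic neighbourhoods of distinct points of $B$ are disjoint, as are those of distinct points of $I$. The sets $M(b,i_0)$ and $M'(i,j)$ can meet only in the point $(i,b)$. By \ref{nets}, each of $b$ and $i$ has a basic neighbourhood that omits this point. It follows that all the basic sets, including the singletons in $I \times B$, are clopen, and that $Y$ is $T_0$. The subset $B$ is closed, since its complement is a union of basic sets.

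Define $\pi(b) = z$, $\pi(i) = c_i$, and $\pi(i,b) = w_{i b_i}$. Then $\pi(M(b,i_0)) \subseteq U_{i_0}$ and $\pi(M'(i,j)) \subseteq U_j$, so $\pi$ is continuous.

Let $W \supseteq B$ be open. Since $I \subseteq \pi^{-1}(G)$, it suffices to show that $\cl W$ meets $I$. If it does not, then for each $i \in I$ we may choose $b_i \in I(c_i)$ with $M'(i,b_i) \cap W = \varnothing$. The resulting point $b = (b_i) \in B$ satisfies $(i,b) \notin W$ for all $i \in I$. This is impossible, since $W$ is a neighbourhood of $b$.
\end{proof}

\noindent For complete regularity we use long ordinals. Recall that if $\kappa$ is an uncountable regular cardinal, then every continuous real-valued function on $\kappa$ is eventually constant.

\begin{lem}\label{square}
Let $\kappa$ be an uncountable regular cardinal, let $T = (\kappa+1)^2 \setminus \{(\kappa,\kappa)\}$, and let $g : T \to [0,1]$ be continuous. Then the functions $g(-,\kappa)$ and $g(\kappa,-)$ on $\kappa$ have the same eventual value.
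\end{lem}

\begin{proof}
Choose $\alpha_0 < \kappa$ such that these two functions are constant from $\alpha_0$ onward, with values $r$ and $r'$. For each $\alpha < \kappa$, continuity at $\kappa$ provides some $\gamma(\alpha)$ with $\alpha < \gamma(\alpha) < \kappa$ such that both $g(\alpha,-)$ and $g(-,\alpha)$ are constant on $[\gamma(\alpha),\kappa]$. Put $\alpha_{n+1} = \gamma(\alpha_n)$ and $\delta = \sup_n \alpha_n < \kappa$. Then $g(\alpha_n,\alpha_{n+1}) = r$ and $g(\alpha_{n+1},\alpha_n) = r'$ for all $n$. Passing to the limit gives $r = g(\delta,\delta) = r'$.
\end{proof}

\begin{prop}\label{crmodel}
Let $A$ be a space and let $z \in A$. There exist a zero-dimensional space $Y$, a closed subset $B \subseteq Y$, and a continuous map $\pi : Y \to A$ with $\pi(B) \subseteq \{z\}$, having the following property. For every continuous $g : Y \to [0,1]$, there is a continuous $f : A \to [0,1]$ such that $f(z) \in g(B)$ and $f(a) \in g(\pi^{-1}(a))$ for all $a \in A$.
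\end{prop}

\begin{proof}
We first construct a quotient map $e : P \to A$ with $P$ zero-dimensional. For each pair $(H,a)$ with $H \subseteq A$ and $a \in \cl H$, take a copy of $I(a) \sqcup \{*\}$. Its points other than $*$ are isolated, and the sets $\{*\} \cup \{i : i \geq i_0\}$ form a neighbourhood base at $*$. Map it continuously to $A$ by sending $*$ to $a$ and each $i$ to a point of $U_i \cap H$. Let $P$ be the disjoint union of these spaces, which is zero-dimensional by \ref{nets}. The resulting map $e$ is surjective, and the preimage of a non-closed set $H$ is non-closed, so $e$ is a quotient map.

Choose an uncountable regular cardinal $\kappa > |P|$. For each ordered pair $(p,p')$ of distinct points of $P$ with $e(p) = e(p')$, let $T_{pp'}$ be a copy of the space $T$ of \ref{square}. Let $Y$ be the quotient of the disjoint union of $P \times \kappa$ and all the $T_{pp'}$ by the identifications
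\[ T_{pp'} \ni (\alpha,\kappa) \sim (p,\alpha), \qquad T_{pp'} \ni (\kappa,\alpha) \sim (p',\alpha) \qquad (\alpha < \kappa). \]
Let $\pi$ take the value $e(p)$ on $\{p\} \times \kappa$ and on each $T_{pp'}$. This defines a continuous map $Y \to A$. Choose $p_0$ with $e(p_0) = z$, and put $B = \{p_0\} \times \kappa$. Then $B$ is closed in $Y$, as is every point of $Y$, because their preimages in each summand are closed.

We check that $Y$ has a base of clopen sets. At the points of $\kappa \times \kappa \subseteq T_{pp'}$, the compact open subsets of $\kappa \times \kappa$ suffice. Any other point lies in $P \times \kappa$. Given an open neighbourhood $W$ of such a point, choose a smaller neighbourhood $C \times K \subseteq W$ in $P \times \kappa$, with $C \subseteq P$ clopen and $K \subseteq \kappa$ compact and open. By compactness of $K$, for each $T_{pp'}$ with $p \in C$ we can choose a strip $K \times (\gamma,\kappa] \subseteq T_{pp'}$, with $\gamma < \kappa$, whose image lies in $W$. Likewise, for each $T_{pp'}$ with $p' \in C$ we can choose such a strip $(\gamma,\kappa] \times K$. Each strip meets only one of the two edges of its square, and it meets that edge precisely in the points identified with $C \times K$. Let $W' \subseteq W$ be the union of $C \times K$ and the images of all these strips. The preimage of $W'$ in $P \times \kappa$ is $C \times K$, and its preimage in each $T_{pp'}$ is a union of at most two clopen strips. Hence $W'$ is clopen.

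Finally, let $g : Y \to [0,1]$ be continuous. As $\kappa > |P|$ is regular, there is some $\beta < \kappa$ such that every function $g(p,-)$ is constant on $[\beta,\kappa)$. By \ref{square}, the continuous map $g(-,\beta) : P \to [0,1]$ is constant on the fibres of $e$. It therefore equals $f \circ e$ for a continuous map $f : A \to [0,1]$, and this map has the stated properties.
\end{proof}

\section{Varieties with a cube term}\label{cubesec}

We can now prove our first main result.

\begin{theo}\label{cubethm}
Let $\V$ be a variety with a cube term. The following are equivalent:
\begin{enumerate}
\item $F_\V(X)$ is completely regular for every Tychonoff space $X$;
\item $F_\V(X)$ is completely regular for every zero-dimensional space $X$;
\item every topological $\V$-algebra is completely regular.
\end{enumerate}
The same holds with `regular' in place of `completely regular' throughout.
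\end{theo}

\begin{proof}
In both versions, (3)$\Rightarrow$(1)$\Rightarrow$(2) is clear. Assume (2). Let $A$ be a topological $\V$-algebra, let $G \subseteq A$ be closed, and let $z \in A \setminus G$. Given a cube term $t$, let $\calS$ be the family of all $S$ for which $\V$ satisfies $t[S](x,z) \approx x$. This family is non-empty and has empty intersection, so $G$ is $z$-stable.

For complete regularity, take $(Y,B,\pi)$ as in \ref{crmodel}. By \ref{Xzerodim} and \ref{transfer}(2), there is a continuous $g : Y \to [0,1]$ that equals $0$ on $B$ and $1$ on $\pi^{-1}(G)$. The associated continuous map $f : A \to [0,1]$ of \ref{crmodel} then vanishes at $z$ and equals $1$ on $G$.

For regularity, suppose that $G$ meets the closure of every open neighbourhood of $z$. Then the triple $(Y,B,\pi)$ of \ref{regmodel} contradicts \ref{transfer}(1), in view of \ref{Xzerodim}.
\end{proof}

\begin{rmk}
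The $T_0$ quotient of a topological $\V$-algebra $A$ is again a topological $\V$-algebra, and it is (completely) regular if and only if $A$ is. Condition (3) is therefore the implication $T_0 \Rightarrow T_{3\frac12}$ (respectively, $T_0 \Rightarrow T_3$) for $\V$, in the sense of \cite{Coleman1}. By \ref{swthm}, the first version of condition (1) says that $F_\V$ preserves Tychonoff spaces. \qed
\end{rmk}

\begin{egg}
Theorem \ref{cubethm} applies to every variety of groups, rings, modules, quasigroups, loops, or Heyting algebras, since these have Mal'cev terms. It also applies to every variety whose algebras have underlying lattices, since the median $(x \wedge y) \vee (y \wedge z) \vee (z \wedge x)$ is a near-unanimity term. \qed
\end{egg}

\section{Varieties with a Taylor term}\label{taylorsec}

The variety of semilattices has no cube term, so it is not covered by \ref{cubethm}. We now treat a large class of varieties that includes it, using one fixed space.

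\begin{para}\label{plank}
Let $Y_0 = \bigl((\omega_1+1) \times (\omega+1)\bigr) \setminus \{(\omega_1,\omega)\}$ be the deleted Tychonoff plank, which is zero-dimensional. Consider its disjoint closed subsets
\[ B_0 = \{\omega_1\} \times \omega, \qquad D_0 = \omega_1 \times \{\omega\}. \]
Every open neighbourhood of $B_0$ contains $(\alpha,\omega_1] \times \omega$ for some $\alpha < \omega_1$, so its closure meets $D_0$. We write $X_0 = X(Y_0,B_0)$. This is a zero-dimensional space of cardinality $\aleph_1$. \qed
\end{para}

\begin{theo}\label{taylorthm}
Let $\V$ be a variety that has a Taylor term and is not $n$-permutable for any $n$. Then $F_\V(X_0)$ is not regular.
\end{theo}

\begin{proof}
Let $t$ be a Taylor term of arity $k$, and let $(-)^\flat$ be as in \ref{vwthm}. Put
\[ \calS = \{S \subseteq [k] : t[S]^\flat(1,0) = 1\}, \qquad \calS' = \{S \subseteq [k] : t[S]^\flat(0,1) = 0\}. \]
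Both families contain $[k]$. Suppose that there exist $i \in \bigcap \calS$ and $j \in \bigcap \calS'$. Then $v_j \leq t^\flat(v) \leq v_i$ for all $v \in \{0,1\}^k$. This forces $i = j$, so $t^\flat$ is the $i$th projection, contrary to the $i$th Taylor identity. Hence one of the two intersections is empty. Interchanging $0$ and $1$ turns $(-)^\flat$ into another assignment as in \ref{vwthm}, and it interchanges $\calS$ and $\calS'$. We may therefore assume that $\bigcap \calS = \varnothing$.

Let $A$ be the free algebra in $\V$ on two generators $x,z$. The pairs
\[ \bigl(r(x,z,z),\; r(x,z,x)\bigr), \]
where $r$ ranges over the ternary terms, form a reflexive relation on $A$ that is a subalgebra of $A^2$. Its transitive closure is therefore a preorder $\leq$ for which all operations are monotone, and $z \leq x$. Taking the down-sets as the open sets makes $A$ a topological $\V$-algebra. Let
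\[ G = \{ u(x,z) \in A \;:\; u \text{ is idempotent and } u^\flat(1,0) = 1 \}, \]
so that $x \in G$ and $z \notin G$.

Suppose that $r(x,z,z) \in G$. Then $r$ is idempotent and $r^\flat(1,0,1) \geq r^\flat(1,0,0) = 1$, so $r(x,z,x) \in G$. Thus $G$ is an up-set, and hence is closed. Next, let $u \in G$ and $S \in \calS$. Then $t[S](u,z)$ is idempotent, and its image under $(-)^\flat$ takes the value $t[S]^\flat(1,0) = 1$ at $(1,0)$. Hence $G$ is $z$-stable.

Define $\pi : Y_0 \to A$ to equal $x$ on $D_0$ and $z$ elsewhere. Every open set containing $x$ also contains $z$, and $D_0$ is closed, so $\pi$ is continuous. We have $\pi(B_0) = \{z\}$ and $\pi^{-1}(G) = D_0$. If $F_\V(X_0)$ were regular, then by \ref{transfer}(1) some open neighbourhood of $B_0$ would have closure disjoint from $D_0$, contrary to \ref{plank}.
\end{proof}

\begin{egg}\label{tayloregg}
By \ref{nperm}, the theorem applies whenever $\V$ has a Taylor term and contains an algebra with a non-discrete partial order for which all operations are monotone. Thus $F_\V(X_0)$ is non-regular in each of the following cases:
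\begin{enumerate}
\item the variety of semilattices, with Taylor term $x \vee y$ and the two-element chain;
\item any non-trivial variety of lattices, with the same term and the same chain;
\item the variety of additively idempotent semirings, with Taylor term $x + y$ and the Boolean semiring;
\item the variety of convex spaces (barycentric algebras), with Taylor term $\frac12 x + \frac12 y$ and the ordered interval $[0,1]$. \qed
\end{enumerate}
\end{egg}

\section{The free Mal'cev algebra on the Sorgenfrey line}\label{sorgsec}

The space $X_0$ is not normal. We now show that regularity can fail even over a hereditarily Lindel\"of space. Let $\mathcal{M}$ be the variety of \textbf{Mal'cev algebras}, with one ternary operation $m$ subject to $m(x,z,z) \approx x \approx m(z,z,x)$. Let $\bbS$ be the Sorgenfrey line, i.e.\ the set $\mathbb{R}$ with the intervals $[a,b)$ as a base.

\begin{para}\label{normalform}
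The free Mal'cev algebra on a set consists of the \emph{reduced} terms, namely those with no subterm of the form $m(u,u,w)$ or $m(u,w,w)$. Its operation sends $(u,v,w)$ to $w$ if $u = v$, to $u$ if $v = w$, and to the formal term $m(u,v,w)$ otherwise. Indeed, this rule satisfies the two identities, and evaluation of reduced terms in any Mal'cev algebra is a homomorphism for it. \qed
\end{para}

\begin{lem}\label{baire}
Let $(x_n)_{n \geq 1}$ enumerate the rationals in $(0,1)$ without repetition, and put $a_n = (x_n,\, x_n + \frac1n,\, -x_n) \in \bbS^3$.
\begin{enumerate}
\item Every subset of $\{a_n : n \geq 1\}$ is closed in $\bbS^3$.
\item If $U \subseteq \bbS^3$ is an open set containing all points of the form $(x,x,w)$, then $\cl U$ contains some $a_n$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The antidiagonal is closed and discrete in $\bbS^2$, and the $a_n$ project to distinct points of it under $(x,y,w) \mapsto (x,w)$. So every point of $\bbS^3$ has a neighbourhood containing at most one $a_n$.

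(2) For $v \in \bbS^3$ and $\delta > 0$, write $Q(v,\delta) = \prod_i [v_i,v_i+\delta)$. For $l \geq 1$, let $P_l$ be the set of all $x \in (0,1)$ with $Q((x,x,-x),1/l) \subseteq U$. These sets cover $(0,1)$. By the Baire category theorem, some $P_l$ is dense, for the Euclidean topology, in a non-empty open interval $J \subseteq (0,1)$. Choose $n > l$ with $x_n \in J$.

Let $0 < \delta < \min(\frac1n,\, \frac1l - \frac1n)$, and choose $x \in P_l$ with $|x - x_n| < \delta$. Then the point
\[ \bigl(\max(x,x_n),\; x_n + \tfrac1n,\; \max(-x,-x_n)\bigr) \]
lies both in $Q(a_n,\delta)$ and in $Q((x,x,-x),1/l) \subseteq U$. Hence $a_n \in \cl U$.
\end{proof}

\begin{theo}\label{sorgthm}
The free topological Mal'cev algebra $F = F_{\mathcal{M}}(\bbS)$ is not regular.
\end{theo}

\begin{proof}
We regard $\bbS$ as a subset of $F$, and we use the notation of \ref{baire}. The terms
\[ u_n = m(x_n,\, x_n + \tfrac1n,\, -x_n), \qquad v_n = m(u_n,\, -x_n,\, 0) \]
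are reduced and pairwise distinct. Put $Z_1 = \{u_n : n \geq 1\}$ and $Z_2 = \{v_n : n \geq 1\}$. We first show that $Z_2$ is closed in $F$.

Let $\tau$ be the topology of $F$. Let $\tau'$ be the coarsest topology containing $\tau$ in which the following sets are closed: all closed subsets of $\bbS$, all subsets of $Z_1$, and the set $Z_2$. Since $Z_1$ and $Z_2$ are disjoint from $\bbS$, the inclusion $\bbS \to (F,\tau')$ is continuous, and so it is a closed embedding.

To see that $m$ is $\tau'$-continuous, it suffices to show that $m^{-1}(Z)$ is closed in $(F,\tau')^3$ for each of the added sets $Z$. Writing $\Delta \subseteq F^2$ for the diagonal, we have by \ref{normalform}
\[ m^{-1}(Z) = (\Delta \times Z) \cup (Z \times \Delta) \cup Z^*, \]
where $Z^*$ consists of the triples $(u,v,w)$ with $u \neq v \neq w$ for which the formal term $m(u,v,w)$ lies in $Z$. The first two sets are closed, since $\tau$ is Hausdorff by \ref{swthm}. For $Z^*$ there are three cases.
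\begin{itemize}
\item If $Z \subseteq \bbS$, then $Z^*$ is empty.
\item If $Z \subseteq Z_1$, then $Z^* \subseteq \{a_n : n \geq 1\}$. By \ref{baire}(1), $Z^*$ is closed in the closed subspace $\bbS^3$.
\item If $Z = Z_2$, then $Z^* = \{(u_n,-x_n,0) : n \geq 1\}$. This set is closed, since every point of $(F,\tau')$ has a neighbourhood containing at most one $u_n$.
\end{itemize}
Thus $\tau'$ makes both $m$ and the inclusion of $\bbS$ continuous. By \ref{free}, $\tau' = \tau$, so $Z_2$ is closed in $F$.

The generator $0$ does not lie in $Z_2$. Let $W$ be any open neighbourhood of $0$ in $F$. The continuous map
\[ \psi : \bbS^3 \to F, \qquad \psi(x,y,w) = m\bigl(m(x,y,w),\, w,\, 0\bigr) \]
sends every point $(x,x,w)$ to $0$. By \ref{baire}(2), the closure of $\psi^{-1}(W)$ therefore contains some $a_n$, and so $\cl W$ contains $\psi(a_n) = v_n \in Z_2$. Hence $F$ is not regular.
\end{proof}

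\section{Summary of main results}\label{summary}

Combining \ref{swthm} with \ref{cubethm}, \ref{taylorthm}, \ref{tayloregg}, and \ref{sorgthm}, we obtain the following.

\begin{theo}
The free topological algebra on a Tychonoff space need not be Tychonoff, or even regular. More precisely:
\begin{enumerate}
\item Let $\V$ be a variety with a cube term. Then $F_\V(X)$ is Tychonoff for every Tychonoff space $X$ if and only if every topological $\V$-algebra is completely regular. Also, $F_\V(X)$ is regular for every Tychonoff space $X$ if and only if every topological $\V$-algebra is regular.
\item There is a zero-dimensional space $X_0$ of cardinality $\aleph_1$ such that $F_\V(X_0)$ is Hausdorff but not regular whenever $\V$ has a Taylor term and is not $n$-permutable for any $n$. This includes semilattices, convex spaces, and all non-trivial varieties of lattices.
\item The free topological Mal'cev algebra on the Sorgenfrey line is Hausdorff but not regular. \qed
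\end{enumerate}
\end{theo}

\begin{rmk}
These results settle the question posed in the introduction, but they do not classify all the varieties whose free algebras preserve Tychonoff spaces. They do not cover varieties without a Taylor term, among which the variety of semigroups shows that the equivalence in (1) can fail. Nor do they cover $n$-permutable varieties without a cube term. \qed
\end{rmk}

\end{document}
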